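\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Der}{\mathsf{D}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Nat}{\mathsf{Nat}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\Inj}{\mathsf{Inj}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
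\DeclareMathOperator{\Loc}{\mathsf{Loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\begin{document}

\title[The lifting problem for recollements]{The lifting problem for recollements\\ of abelian model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the recollements of hereditary abelian model categories that lift to recollements of homotopy categories, with no further restriction on the model structures. This answers a problem of Dalezios and Psaroudakis. When the middle category is Grothendieck and its model structure is injective, we give a criterion that involves this model structure alone, and we construct the other two. An example shows that the construction has no analogue for general model structures. As applications we obtain a finite test for Gorenstein Artin algebras, and we prove that every recollement of a compactly generated algebraic triangulated category is the lift of a recollement of Grothendieck categories.
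\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, presents a category as glued from a subcategory and a quotient. Recollements of abelian categories
\begin{equation*}
\xymatrix@C=4pc{
\A \ar[r]|-{\,i\,} &
\B \ar@/^1.3pc/[l]^-{p} \ar@/_1.3pc/[l]_-{q} \ar[r]|-{\,e\,} &
\CC \ar@/_1.3pc/[l]_-{l} \ar@/^1.3pc/[l]^-{r}}
\tag*{$\mathsf{R}(\A,\B,\CC)$}
\end{equation*}
are plentiful, since each idempotent of a ring provides one. They need not survive the passage to derived categories. By Cline, Parshall and Scott \cite{CPS}, the recollement of an idempotent does so when the idempotent generates a stratifying ideal; see \cite{PV} for more general abelian categories. Hovey's abelian model structures \cite{Hov} treat derived categories and stable categories of Gorenstein projective modules on an equal footing. In this language Dalezios and Psaroudakis \cite{DP} posed the following problem.

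\begin{problem}
Suppose that $\A$, $\B$ and $\CC$ carry hereditary abelian model structures. Decide whether $\mathsf{R}(\A,\B,\CC)$ induces a recollement of their homotopy categories.
\end{problem}

From now on, \emph{model structure} means hereditary abelian model structure. The main result of \cite{DP}, Theorem~6.7, concerns Grothendieck categories under the following assumptions \cite[Setup~6.5]{DP}.
\begin{itemize}
\item[(S1)] $\B$ has a projective and an injective model structure with the same class $\W_\B$ of trivial objects.
\item[(S2)] The same holds for $\CC$, and $e(\W_\B)\subseteq\W_\CC$.
\item[(S3)] Both model structures of $\B$ can be transferred to $\A$ along $i$.
\end{itemize}
It states that the recollement then lifts if and only if two conditions hold.
\begin{itemize}
\item[(D1)] $i$ is a derived embedding, that is, $\Ho(\A)\to\Ho(\B)$ is fully faithful.
\item[(D2)] The unit $X\to iqX$ is a weak equivalence whenever $X$ is cofibrant in the projective model structure and $eX\in\W_\CC$.
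\end{itemize}
In another direction, Hu, Zhu and Zhu \cite{HZZ} obtain lifts for model structures on $\B$ that are glued from $\A$ and $\CC$, under assumptions that include the exactness of $p$.

Our first result solves the Problem for arbitrary model structures. None of (S1)--(S3) is assumed, the categories need not be Grothendieck, and the six functors need not be Quillen functors. We regard $\A$ as a subcategory of $\B$ and write $tX$ for the kernel of $X\to qX$.

\begin{thmA}[Theorem~\ref{thm:general}]
Let $\A$, $\B$ and $\CC$ carry any model structures, and put $\K=e^{-1}(\W_\CC)$. The recollement lifts if and only if the following hold.
\begin{itemize}
\item[(i)] $\W_\A=\A\cap\W_\B$ and $\W_\B\subseteq\K$.
\item[(ii)] For each $X\in\K$ there are an epimorphism $s\colon X'\to X$ with trivial kernel and a trivial object $W$ with $tX'\subseteq W\subseteq s^{-1}(tX)$.
\item[(iii)] Fibrant objects of $\B$ have precovers by the cofibrant objects of $\K$, and cofibrant objects of $\B$ have preenvelopes by the fibrant objects of $\K$.
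\end{itemize}
For cofibrantly generated model structures on Grothendieck categories, \textup{(iii)} can be replaced by the condition that $\K$ contains the coproducts of its cofibrant objects and the products of its fibrant objects.
\end{thmA}

Our second result shows that, given (S1), nothing has to be assumed about $\A$ and $\CC$, and that (D1) is the only obstruction.

\begin{thmB}[Theorem~\ref{thm:twosided}]
Let $\B$ be a Grothendieck category satisfying \textup{(S1)}. The following are equivalent.
\begin{itemize}
\item[(a)] The recollement lifts for some model structures on $\A$ and $\CC$.
\item[(b)] $i$ is a derived embedding for some model structure on $\A$.
\item[(c)] $\Inj\A\subseteq\W_\B$, and $tX\in\W_\B$ for every cofibrant replacement $X$ of an object of $\A$ in the projective model structure of $\B$.
\end{itemize}
In this case \textup{(S3)} holds, and the lift is unique: necessarily $\W_\A=\A\cap\W_\B$ and $\W_\CC=\thick(e\W_\B)$. The category $\CC$ has an injective model structure with these trivial objects, and also a projective one if it has enough projectives.
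\end{thmB}

Theorem~\ref{thm:onesided} is a version that needs only the injective model structure on $\B$. Under (S1)--(S3) we find that (D2) implies (D1), and we determine exactly when (D1) implies (D2); see Corollary~\ref{cor:DP}.

The main step towards Theorem~B is the construction of the model structure on $\CC$. Verdier quotients of $\Ho(\B)$ have been realized by new model structures on the same category $\B$ by Becker \cite{Bec}, Gillespie \cite{Gil1} and Dupr\'e \cite[Theorem~4.2]{Dup}. Here the model structure has to descend to the Serre quotient $\CC=\B/\A$. This can fail when the model structure on $\B$ is neither injective nor projective. In Example~\ref{ex:blowup} the functor $\Ho(\A)\to\Ho(\B)$ is fully faithful and has both adjoints, yet no model structure on $\CC$ completes it to a recollement.

Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY} showed that a recollement of derived module categories need not be equivalent to one given by a stratifying ideal. The model structures constructed in Theorem~B, on the other hand, account for all of them.

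\begin{thmC}[Theorem~\ref{thm:universal}]
Every recollement of a compactly generated algebraic triangulated category is equivalent to the lift of a recollement of Grothendieck categories satisfying \textup{(S1)--(S3)}.
\end{thmC}

The paper is organized as follows. Section~\ref{sec:prelim} collects the background. Section~\ref{sec:embeddings} characterizes derived embeddings and exact sequences of homotopy categories. In Section~\ref{sec:transfer} we construct the model structures on $\A$ and $\CC$, and in Section~\ref{sec:lifting} we prove the lifting theorems. Section~\ref{sec:applications} contains the applications, followed by three examples which show that the remaining hypotheses are needed.

\section{Abelian model structures and recollements}
\label{sec:prelim}

All abelian categories are bicomplete. A class of objects is \textbf{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. We write $\thick(\mathcal X)$ for the thick closure of $\mathcal X$, and $\mathcal X^\perp$, ${}^\perp\mathcal X$ for its $\Ext^1$-orthogonals.

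By \cite{Hov}, a model structure on $\M$ amounts to a triple $(\Q,\W,\F)$ of classes of cofibrant, trivial and fibrant objects, where $\W$ is thick and $(\Q,\W\cap\F)$ and $(\Q\cap\W,\F)$ are complete hereditary cotorsion pairs. In particular, projective and injective objects are trivial, and each object is both a quotient and a subobject of trivial objects. The structure is \textbf{injective} if $\Q=\M$ and \textbf{projective} if $\F=\M$. It is \textbf{cofibrantly generated} if both cotorsion pairs are generated by sets. We do not require functorial factorizations. They exist for cofibrantly generated structures on Grothendieck categories, and our constructions preserve cofibrant generation (Remark~\ref{rem:sets} and Theorem~\ref{thm:twosided}).

A \textbf{trivial epimorphism} is an epimorphism with trivial kernel, and dually for \textbf{trivial monomorphisms}. A \textbf{cofibrant replacement} of $Y$ is any trivial epimorphism $X\to Y$ with $X$ cofibrant, and dually for \textbf{fibrant replacements}. For the following see \cite{Gil2,Gil3}, and also \cite{Ros} for (iv).

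\begin{fact}\label{fact:ho}
Let $\gamma\colon\M\to\Ho(\M)$ be the localization at the weak equivalences.
\begin{itemize}
\item[(i)] $\Ho(\M)$ is triangulated, and its triangles are those induced by short exact sequences. The functor $\gamma$ is additive. It kills exactly the trivial objects and inverts exactly the weak equivalences, which are the composites of trivial monomorphisms and trivial epimorphisms. Hence $\Ho(\M)$ depends only on $\W$, and an exact functor $u$ that preserves trivial objects induces a triangulated functor $\Ho(u)$.
\item[(ii)] Let $X$ be cofibrant and $Y$ fibrant. Then $\Hom_\M(X,Y)\to\Hom_{\Ho(\M)}(X,Y)$ is surjective, and its kernel consists of the maps that factor through a trivially cofibrant object. Moreover $\Ext^1_\M(X,Y)\cong\Hom_{\Ho(\M)}(X,\Sigma Y)$.
\item[(iii)] $\gamma$ preserves coproducts of cofibrant objects and products of fibrant objects. In particular $\Ho(\M)$ has coproducts and products, and its idempotents split.
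\item[(iv)] If $\M$ is Grothendieck and the model structure is cofibrantly generated, then $\Ho(\M)$ is well generated.
\end{itemize}
\end{fact}

A sequence $\T'\xrightarrow{F}\T\xrightarrow{G}\T''$ of triangulated functors is \textbf{exact} if $F$ is an equivalence onto $\ker G$ and $G$ induces an equivalence $\T/\ker G\to\T''$. An \textbf{$\mathcal X$-precover} of $Y$ is a map $X\to Y$ with $X\in\mathcal X$ through which all such maps factor. \textbf{Preenvelopes} are defined dually.

\begin{fact}\label{fact:tri}
We use the following results on triangulated categories.
\begin{itemize}
\item[(i)] A full triangulated functor that kills no nonzero object is faithful; see the proof of \cite[Theorem~2.1]{Ric}.
\item[(ii)] An exact sequence is part of a recollement if and only if its first functor has both adjoints \cite[\S\S4.9, 4.13]{Kra}.
\item[(iii)] Let idempotents split in $\T$, and let $\T'\subseteq\T$ be a thick subcategory. If every object has a $\T'$-precover, then the inclusion has a right adjoint \cite[Proposition~1.4]{Nee2}. Dually, preenvelopes yield a left adjoint.
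\item[(iv)] Let $F\colon\T'\to\T$ be a fully faithful, coproduct preserving triangulated functor between well generated categories. Then $F$ has a right adjoint. Moreover, for each $X\in\T$ there is a set of objects of $F(\T')$ such that every map from $X$ to an object of $F(\T')$ factors through one of them \cite[Proposition~3.2.5, Theorem~4.3.3 and \S8.4]{Nee1}.
\end{itemize}
\end{fact}

We now fix a recollement $\mathsf{R}(\A,\B,\CC)$. Thus $q\dashv i\dashv p$ and $l\dashv e\dashv r$, the functors $l$ and $r$ are fully faithful, and $i$ is the inclusion of the Serre subcategory $\A=\ker e$. For $X\in\B$, the largest subobject that lies in $\A$ is $pX$, and the smallest subobject with quotient in $\A$ is $tX$. We have $p(X/pX)=0$ and $pr=0$. The unit $X\to reX$ has kernel $pX$ and cokernel in $\A$. The functors $p,r$ preserve injectives, and $q,l$ preserve projectives. If $\B$ is Grothendieck, so are $\A$ and $\CC$.

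\begin{definition}
Given model structures on $\A$ and $\B$, we call $i$ a \textbf{derived embedding} if it preserves trivial objects and $\Ho(i)$ is fully faithful. Given also a model structure on $\CC$, the recollement \textbf{lifts} if $i$ and $e$ preserve trivial objects and
\begin{equation}\label{eq:seq}
\Ho(\A)\xrightarrow{\ \Ho(i)\ }\Ho(\B)\xrightarrow{\ \Ho(e)\ }\Ho(\CC)
\end{equation}
is part of a recollement of triangulated categories.
\end{definition}

\begin{remark}
The other four functors of a lift are automatically the total derived functors $\mathbf Lq$, $\mathbf Rp$, $\mathbf Ll$ and $\mathbf Rr$, so this agrees with the notion in \cite{DP}. The reason is formal; cf.~\cite{RG}. For instance, if $L\dashv\Ho(i)$, then for every functor $H\colon\Ho(\B)\to\Ho(\A)$ we have
\[
\Nat(H\gamma,\gamma q)\cong\Nat(H\gamma i,\gamma)\cong\Nat(H\circ\Ho(i),\mathrm{id})\cong\Nat(H,L).
\]
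\end{remark}

\section{Derived embeddings and exact sequences}
\label{sec:embeddings}

In this section we decide when \eqref{eq:seq} is exact. Since $i$ and $e$ need not respect cofibrant or fibrant objects, we work with roofs, in the following form.

\begin{lemma}\label{lem:roof}
Let $\M$ have a model structure. Every morphism $\varphi\colon X\to Y$ of $\Ho(\M)$ equals $\gamma(v)\gamma(u)^{-1}$ for a trivial epimorphism $u\colon Z\to X$ and an epimorphism $v\colon Z\to Y$. Consequently, a thick class containing $\W$ is closed under isomorphisms in $\Ho(\M)$.
\end{lemma}

\begin{proof}
Choose a cofibrant replacement $QX\to X$ and a fibrant replacement $Y\to RY$, and represent $\varphi$ by $f\colon QX\to RY$. Choose an epimorphism $W\to RY$ with $W$ trivial. Then $Y\oplus W\to RY$ is a trivial epimorphism. Its pullback $Z\to QX$ along $f$ gives a roof $X\leftarrow Z\to Y$ that represents $\varphi$. To make the right leg epic, add to $Z$ a trivial object that maps onto $Y$. If $\varphi$ is invertible, both legs are trivial epimorphisms, which gives the last claim.
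\end{proof}

\begin{definition}
Let $\B$ have a model structure. An object $X\in\B$ is \textbf{left reducible} if there are a trivial epimorphism $s\colon X'\to X$ and a trivial object $W$ with
\[
tX'\subseteq W\subseteq s^{-1}(tX).
\]
Dually, $X$ is \textbf{right reducible} if there are a trivial monomorphism $X\subseteq X'$ and an object $A$ with $pX\subseteq A\subseteq pX'$ such that $X'/A$ is trivial.
\end{definition}

\begin{lemma}\label{lem:strict}
If $Y\to X$ is a trivial epimorphism and $Y$ is left reducible, then so is $X$. In a projective model structure, a cofibrant object $X$ is left reducible if and only if $tX$ is trivial. Dually, in an injective model structure, a fibrant object $X$ is right reducible if and only if $X/pX$ is trivial.
\end{lemma}

\begin{proof}
The first claim holds because $tY$ maps into $tX$. If $tX$ is trivial, take $s=\mathrm{id}$ and $W=tX$. Conversely, let $X$ be cofibrant in a projective model structure, and let $s$ and $W$ be as in the definition. Then $s$ has a section. The resulting composite $tX\to tX'\subseteq W\to tX$ is the identity, so $tX$ is a summand of $W$.
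\end{proof}

\begin{proposition}\label{prop:embedding}
Let $\A$ and $\B$ have model structures. Let $\K\supseteq\A$ be a class of objects of $\B$ that is closed under isomorphisms in $\Ho(\B)$. The following are equivalent.
\begin{itemize}
\item[(i)] $i$ is a derived embedding, and $\K$ is the essential image of $\Ho(i)$.
\item[(ii)] $\W_\A=\A\cap\W_\B$, and every object of $\K$ is left reducible.
\item[(iii)] $\W_\A=\A\cap\W_\B$, and every object of $\K$ is right reducible.
\end{itemize}
\end{proposition}

\begin{proof}
By duality it suffices to compare (i) and (ii).

(i)$\Rightarrow$(ii): Faithfulness gives $\W_\A=\A\cap\W_\B$. Let $X\in\K$, with unit $\eta\colon X\to qX$. Choose $A\in\A$ and an isomorphism $\theta\colon A\to X$ in $\Ho(\B)$. By fullness, $\gamma(\eta)\theta$ comes from $\Ho(\A)$. Apply Lemma~\ref{lem:roof} in $\A$ and replace $A$ by the apex of the roof. We may then assume that $\gamma(\eta)\theta=\gamma(a)$ for an epimorphism $a\colon A\to qX$.

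The pullback $P$ of $a$ and $\eta$ maps onto both $A$ and $X$, and there is an exact sequence
\[
0\to P\to A\oplus X\xrightarrow{(a,-\eta)}qX\to0 .
\]
By the associated triangle, $(\mathrm{id},\theta)\colon A\to A\oplus X$ lifts to a morphism $A\to P$ in $\Ho(\B)$. Write this lift as $\gamma(v)\gamma(u)^{-1}$ with $v\colon X'\to P$ epic. The components $f\colon X'\to A$ and $s\colon X'\to X$ of $v$ are epimorphisms. They satisfy $\gamma(f)=\gamma(u)$ and $\gamma(s)=\theta\gamma(u)$, so both are trivial epimorphisms. Put $W=\ker f$. Then $tX'\subseteq W$ because $A\in\A$, and $s(W)\subseteq tX$ because $\eta s=af$.

(ii)$\Rightarrow$(i): Let $X\in\K$, and choose $s$ and $W$ as in the definition. Then $X'/W$ lies in $\A$ and is isomorphic to $X$ in $\Ho(\B)$. So $\K$ is the essential image.

Let $A_1,A_2\in\A$. A morphism $A_1\to A_2$ in $\Ho(\B)$ is given by a roof $A_1\xleftarrow{u}X\xrightarrow{v}A_2$ with $u$ a trivial epimorphism. Then $X\in\K$, and we choose $s$ and $W$ for it. Both $u$ and $v$ kill $tX$, so $us$ and $vs$ kill $W$. The same morphism is therefore represented by a roof $A_1\leftarrow X'/W\to A_2$ in $\A$. Its left leg is an epimorphism with kernel in $\A\cap\W_\B=\W_\A$. Hence $\Ho(i)$ is full. It is faithful by Fact~\ref{fact:tri}(i).
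\end{proof}

\begin{lemma}\label{lem:thick}
Let $i$ be a derived embedding, and let $\K$ be the essential image of $\Ho(i)$. Then $\K=\thick(\A\cup\W_\B)=e^{-1}(\thick(e\W_\B))$.
\end{lemma}

\begin{proof}
The essential image is a triangulated subcategory, and it is closed under summands because idempotents split in $\Ho(\A)$. So $\K$ is thick in $\B$, and Lemma~\ref{lem:roof} gives the first equality. It follows that $\K\subseteq e^{-1}(\thick(e\W_\B))$.

The unit $X\to reX$ has kernel and cokernel in $\K$, so $X\in\K$ if and only if $reX\in\K$. That is, $\K=e^{-1}(\V)$ for $\V=r^{-1}(\K)$. Every short exact sequence of $\CC$ is the image of one in $\B$: apply $r$ to the monomorphism and take the cokernel. Hence $\V$ is thick. It contains $e\W_\B$, which gives the reverse inclusion.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $\A$, $\B$ and $\CC$ have model structures such that $i$ and $e$ preserve trivial objects. The following are equivalent.
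\begin{itemize}
\item[(i)] The sequence \eqref{eq:seq} is exact.
\item[(ii)] $\W_\A=\A\cap\W_\B$, and every object of $e^{-1}(\W_\CC)$ is left reducible.
\item[(iii)] $i$ is a derived embedding, and $\W_\CC=\thick(e\W_\B)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:embedding} and Lemma~\ref{lem:thick}, each of (ii) and (iii) says that $\Ho(i)$ is an equivalence onto $\ker\Ho(e)$. It remains to see that the functor $\Ho(\B)/\ker\Ho(e)\to\Ho(\CC)$ is always an equivalence. It is essentially surjective and kills no nonzero object, so we only need fullness.

Represent a morphism $eX\to eY$ by a roof, regarded as a map $(u,v)\colon C\to e(X\oplus Y)$. Pull back $r(u,v)$ along the unit of $X\oplus Y$. This gives $(u',v')\colon Z\to X\oplus Y$, whose image under $e$ is isomorphic to $(u,v)$. The cone of $u'$ lies in $\ker\Ho(e)$, so $v'u'^{-1}$ is the required preimage.
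\end{proof}

\section{Transfer of model structures to the outer categories}
\label{sec:transfer}

Throughout this section $\B$ has an injective model structure $(\B,\W,\F)$. We denote by $\E$ the class of all fibrant replacements in $\B$ of objects of $\A$. Lemma~\ref{lem:recognition} and Theorems~\ref{thm:left} and~\ref{thm:right} hold in any bicomplete abelian category, so their duals hold for projective model structures. We begin with a standard recognition principle.

\begin{lemma}\label{lem:recognition}
Let $\M$ have enough injectives, and let $\V\supseteq\Inj\M$ be a thick class. Suppose that each $M\in\M$ is a quotient of an object of $\V$ and admits an exact sequence $0\to M\to F\to V\to0$ with $F\in\V^\perp$ and $V\in\V$. Then $(\M,\V,\V^\perp)$ is a model structure.
\end{lemma}

\begin{proof}
We use Salce's argument. Write $M=V/N$ with $V\in\V$, and push out along the given embedding $N\to F$. This yields $0\to F\to V'\to M\to0$ with $F\in\V^\perp$ and $V'\in\V$, and the sequence splits if $M\in{}^\perp(\V^\perp)$. So $(\V,\V^\perp)$ is a complete cotorsion pair. An embedding of an object of $\V\cap\V^\perp$ into an injective has cokernel in $\V$, and therefore splits. Thus $\V\cap\V^\perp=\Inj\M$. We obtain an injective abelian model structure, and these are always hereditary \cite[\S1.1]{Bec}.
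\end{proof}

\begin{theorem}[Transfer to the subcategory]\label{thm:left}
There is a model structure on $\A$ for which $i$ is a derived embedding if and only if the following hold.
\begin{itemize}
\item[(i)] Every object of $\A$ is a quotient of an object of $\A\cap\W$.
\item[(ii)] $F/pF\in\W$ for every $F\in\E$.
\end{itemize}
In this case $\A$ has an injective model structure with trivial objects $\A\cap\W$, and $i$ is left Quillen for it. Moreover $\E=\K\cap\F$, where $\K$ is the essential image of $\Ho(i)$.
\end{theorem}

\begin{proof}
Condition (i) is clearly necessary. Condition (ii) is necessary by Proposition~\ref{prop:embedding} and Lemma~\ref{lem:strict}.

Assume (i) and (ii). We apply Lemma~\ref{lem:recognition} to $\A\cap\W$. An injective object $I$ of $\B$ is a fibrant replacement of $0$, so $pI\in\W$ by (ii). Each object of $\A$ embeds into some $pI$. Hence $\A$ has enough injectives, and they lie in $\W$.

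Let $A\in\A$, and let $A\to F$ be a fibrant replacement in $\B$. Then $pF/A$ is the kernel of the epimorphism $F/A\to F/pF$, so it lies in $\A\cap\W$. For $W\in\A\cap\W$ we have an exact sequence
\[
0=\Hom_\B(W,F/pF)\to\Ext^1_\B(W,pF)\to\Ext^1_\B(W,F)=0 .
\]
So $0\to A\to pF\to pF/A\to0$ is a sequence of the required kind, and the model structure exists.

The functor $i$ is exact and preserves trivial objects, so it is left Quillen. The derived unit at $A$ is the weak equivalence $A\to pF$, so $\Ho(i)$ is fully faithful. Finally, the derived counit at any $F\in\F$ is the inclusion $pF\to F$. It is a weak equivalence if $F\in\K$. Thus $\K\cap\F\subseteq\E$, and the reverse inclusion is clear.
\end{proof}

\begin{theorem}[Transfer to the quotient]\label{thm:right}
Suppose that the conditions of Theorem~\ref{thm:left} hold and that $\CC$ has enough injectives. Then
\[
\bigl(\CC,\ \thick(e\W),\ r^{-1}(\F)\bigr)
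\]
is an injective model structure on $\CC$, and the sequence \eqref{eq:seq} is exact.
\end{theorem}

\begin{proof}
Put $\V=\thick(e\W)$, so that $\K=e^{-1}(\V)$ by Lemma~\ref{lem:thick}. Exactness will follow from Proposition~\ref{prop:exact}. An injective $J\in\CC$ lies in $\V$, since $J\cong erJ$ and $rJ$ is injective. Each $C\in\CC$ is a quotient of an object of $e\W$, since $rC$ is a quotient of a trivial object. We have to identify $\V^\perp$ and to construct the sequences required in Lemma~\ref{lem:recognition}.

\emph{Step 1: if $G\in\F$ and $pG=0$, then $G\in\K^\perp$ and $G\cong reG$.} Let $K\in\K$ be isomorphic in $\Ho(\B)$ to $A\in\A$. The adjunction $\Ho(i)\dashv\mathbf Rp$ gives
\[
\Ext^1_\B(K,G)\cong\Hom_{\Ho(\B)}(A,\Sigma G)\cong\Hom_{\Ho(\A)}(A,\Sigma pG)=0 .
\]
The unit $G\to reG$ is monic with cokernel in $\A$, so it splits. As $p(reG)=0$, the cokernel is zero.

\emph{Step 2: $\V^\perp=r^{-1}(\F)$.} For $X\in\B$ and $Y\in\CC$, the map
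\begin{equation}\label{eq:ext}
\Ext^1_\B(X,rY)\to\Ext^1_\CC(eX,Y)
\end{equation}
induced by $e$ is injective. Indeed, if $Z$ is the middle term of an extension, a retraction $eZ\to Y$ is adjoint to a retraction $Z\to rY$. Hence $\V^\perp\subseteq r^{-1}(\F)$. Conversely, let $rY\in\F$, and let $Y\to Y'$ be a monomorphism with cokernel in $\V$. The cokernel of $rY\to rY'$ lies in $\K$, so this map splits by Step~1. Applying $e$ shows that $Y\to Y'$ splits.

\emph{Step 3: each $X\in\B$ has a map $X\to G$, with cone in $\K$, such that $G\in\F$ and $pG\in\Inj\A$.} Choose fibrant replacements $X\to F$ and $F/pF\to G$. The composite $X\to G$ has cone $\Sigma pF\in\K$. As $\Ho(i)$ is fully faithful, $\mathbf Rp$ inverts the derived counit $pF\to F$. So $pG$ is trivial. It is also fibrant in $\A$, and hence injective.

\emph{Step 4: in Step 3 one can arrange that $pG=0$.} We use an Eilenberg swindle. Embed $pG$ into an injective object $I_0$ of $\B$. Then $pG$ is a summand of $pI_0$. Put $I=I_0^{\mathbb N}$. As $p$ preserves products, there is an isomorphism
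\[
pI\cong pG\oplus pI=p(G\oplus I).
\]
Since $I/pI$ is trivial and $G\oplus I$ is fibrant, this isomorphism extends to a map $u\colon I\to G\oplus I$. Choose a monomorphism $eI\to J$ with $J$ injective in $\CC$. Its adjoint $v\colon I\to rJ$ has kernel $pI$, and $u$ is monic on $pI$. So $(u,v)$ is a monomorphism, and it splits because $I$ is injective. We obtain a split exact sequence
\[
0\to I\xrightarrow{(u,v)}G\oplus I\oplus rJ\to G'\to0 .
\]
The object $G'$ is fibrant. Since $prJ=0$, the functor $p$ sends $(u,v)$ to an isomorphism, and so $pG'=0$. The induced map $G\to G'$ is a weak equivalence, because $I$ and $rJ$ are trivial. We may therefore replace $G$ by $G'$.

\emph{Step 5: conclusion.} Let $C\in\CC$. Steps 4, 1 and 2 give a map $g\colon rC\to rY$ with cone in $\K$ and $Y\in\V^\perp$. Choose a monomorphism $j\colon C\to J'$ with $J'$ injective. Then $(g,rj)\colon rC\to rY\oplus rJ'$ is a monomorphism with cokernel $K\in\K$. Applying $e$, we get
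\[
0\to C\to Y\oplus J'\to eK\to0
\]
with $Y\oplus J'\in\V^\perp$ and $eK\in\V$. Now Lemma~\ref{lem:recognition} applies.
\end{proof}

\begin{remark}\label{rem:sets}
If $\B$ is Grothendieck and $(\B,\W,\F)$ is cofibrantly generated, then so are the two model structures just constructed. Indeed, $\W$ is then the class of transfinite extensions of objects from some set $\clS$; see \cite[Proposition~5.11]{DP}. As $\A$ is closed under subquotients, each object of $\A\cap\W$ is a transfinite extension of objects of $\A\cap\clS$. By Eklof's lemma this set generates the cotorsion pair in $\A$. In $\CC$, the injectivity of \eqref{eq:ext} gives $(e\clS)^\perp\subseteq r^{-1}(\F)=\V^\perp\subseteq(e\clS)^\perp$.
\end{remark}

\section{Lifting recollements}
\label{sec:lifting}

To pass from exact sequences to recollements we need the adjoints of $\Ho(i)$.

\begin{lemma}\label{lem:adjoints}
Let $(\Q,\W,\F)$ be any model structure on $\B$. Let $i$ be a derived embedding, and let $\K$ be the essential image of $\Ho(i)$.
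\begin{itemize}
\item[(i)] $\Ho(i)$ has a right adjoint if and only if each fibrant object of $\B$ has a $(\K\cap\Q)$-precover. It has a left adjoint if and only if each cofibrant object has a $(\K\cap\F)$-preenvelope.
\item[(ii)] Suppose that $\B$ is Grothendieck and that the model structures on $\A$ and $\B$ are cofibrantly generated. Then $\Ho(i)$ has both adjoints if and only if $\K\cap\Q$ is closed under coproducts and $\K\cap\F$ is closed under products.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We treat the right adjoint. By Fact~\ref{fact:ho}(ii), a $(\K\cap\Q)$-precover of a fibrant object becomes a $\K$-precover in $\Ho(\B)$. So the condition is sufficient by Fact~\ref{fact:tri}(iii).

Conversely, let $Y$ be fibrant. Represent the counit at $Y$ by $f\colon K\to Y$ with $K\in\K\cap\Q\cap\F$. Choose an epimorphism $g\colon W\to Y$ with $W\in\Q\cap\W$ and fibrant kernel. Given $h\colon K'\to Y$ with $K'\in\K\cap\Q$, there is $h'\colon K'\to K$ such that $\gamma(h-fh')=0$. Then $h-fh'$ factors through a trivially cofibrant object, and hence through $g$. So $(f,g)\colon K\oplus W\to Y$ is a precover.

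(ii) By Fact~\ref{fact:ho}(iii), the condition says that $\K$ is closed under coproducts and products in $\Ho(\B)$. This is necessary. If it holds, then Fact~\ref{fact:tri}(iv) applies to $\Ho(i)$ and gives the right adjoint. For $X\in\Ho(\B)$ it also gives a set of objects $K_\lambda\in\K$ through which all maps from $X$ to $\K$ factor. The map from $X$ to the product of the targets of all morphisms $X\to K_\lambda$ is a $\K$-preenvelope. The left adjoint now exists by Fact~\ref{fact:tri}(iii).
\end{proof}

\begin{theorem}\label{thm:general}
Let $\A$, $\B$ and $\CC$ have arbitrary model structures. Let $(\Q,\W_\B,\F)$ be the one on $\B$, and put $\K=e^{-1}(\W_\CC)$. The recollement lifts if and only if the following hold.
\begin{itemize}
\item[(i)] $\W_\A=\A\cap\W_\B$ and $\W_\B\subseteq\K$.
\item[(ii)] Every object of $\K$ is left reducible.
\item[(iii)] Every object of $\F$ has a $(\K\cap\Q)$-precover, and every object of $\Q$ has a $(\K\cap\F)$-preenvelope.
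\end{itemize}
If $\B$ is Grothendieck and the model structures on $\A$ and $\B$ are cofibrantly generated, then \textup{(iii)} can be replaced by:
\begin{itemize}
\item[(iii$'$)] $\K\cap\Q$ is closed under coproducts, and $\K\cap\F$ is closed under products.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exact}, conditions (i) and (ii) hold if and only if $i$ and $e$ preserve trivial objects and \eqref{eq:seq} is exact. In that case $\K$ is the essential image of $\Ho(i)$. Now apply Fact~\ref{fact:tri}(ii) and Lemma~\ref{lem:adjoints}.
\end{proof}

In the next two theorems only $\B$ comes with a model structure. We call the recollement \textbf{liftable} if it lifts for some choice of model structures on $\A$ and $\CC$. By Proposition~\ref{prop:exact}, every such choice has
\begin{equation}\label{eq:forced}
\W_\A=\A\cap\W_\B\qquad\text{and}\qquad\W_\CC=\thick(e\W_\B).
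\end{equation}
So the lifted recollement does not depend on the choice.

\begin{theorem}\label{thm:onesided}
Let $\B$ be a Grothendieck category with an injective model structure $(\B,\W,\F)$, and let $\E$ be the class of fibrant replacements of objects of $\A$. The recollement is liftable if and only if the following hold.
\begin{itemize}
\item[(i)] Every object of $\A$ is a quotient of an object of $\A\cap\W$.
\item[(ii)] $F/pF\in\W$ for every $F\in\E$.
\item[(iii)] Every object of $\B$ has an $\E$-preenvelope.
\end{itemize}
The model structures on $\A$ and $\CC$ can then be chosen injective. If $(\B,\W,\F)$ is cofibrantly generated, \textup{(iii)} can be replaced by the condition that $\E$ is closed under products.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are necessary by Theorem~\ref{thm:left}, so assume them. The Grothendieck category $\CC$ has enough injectives. Theorems~\ref{thm:left} and~\ref{thm:right} therefore provide injective model structures that satisfy \eqref{eq:forced}. For these the sequence \eqref{eq:seq} is exact, $\Ho(i)$ has a right adjoint, and $\E=\K\cap\F$. So the recollement is liftable if and only if $\Ho(i)$ has a left adjoint. By Lemma~\ref{lem:adjoints}(i) this is condition (iii). The last claim follows from Remark~\ref{rem:sets} and Lemma~\ref{lem:adjoints}(ii), where closure under coproducts holds because the right adjoint exists.
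\end{proof}

\begin{theorem}\label{thm:twosided}
Let $\B$ be a Grothendieck category with model structures $(\Q,\W,\B)$ and $(\B,\W,\F)$. The following are equivalent.
\begin{itemize}
\item[(a)] The recollement is liftable.
\item[(b)] $i$ is a derived embedding for some model structure on $\A$.
\item[(c)] $\Inj\A\subseteq\W$, and $tX\in\W$ for every trivial epimorphism $X\to A$ with $X\in\Q$ and $A\in\A$.
\item[(d)] $\Proj\A\subseteq\W$, and $F/pF\in\W$ for every trivial monomorphism $A\to F$ with $F\in\F$ and $A\in\A$.
\end{itemize}
In this case $\A$ has a projective and an injective model structure with trivial objects $\A\cap\W$. The triple $(\CC,\thick(e\W),r^{-1}\F)$ is a model structure on $\CC$, and so is $(l^{-1}\Q,\thick(e\W),\CC)$ if $\CC$ has enough projectives. If the two structures on $\B$ are cofibrantly generated, so are all of these.
\end{theorem}

\begin{proof}
Since $\B$ has enough projectives and injectives, so does $\A$. Hence (b)$\Leftrightarrow$(d) is Theorem~\ref{thm:left}, and (b)$\Leftrightarrow$(c) is its dual. Clearly (a) implies (b).

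Assume (b). Theorem~\ref{thm:left} and its dual give the two model structures on $\A$, which have the same homotopy category. The functor $i$ is left Quillen for the injective structures and right Quillen for the projective ones, so $\Ho(i)$ has both adjoints. Theorem~\ref{thm:right} and its dual give the model structures on $\CC$ and the exactness of \eqref{eq:seq}. This proves (a).

For the injective structures the last claim is Remark~\ref{rem:sets}. For the projective ones, write $\W=\clS^\perp$ with $\clS\subseteq\Q$ a set. For $S\in\clS$, let $S'$ be a cofibrant replacement of $eS$ in the projective structure of $\CC$. The derived adjunctions and Fact~\ref{fact:ho}(ii) give
\[
\Ext^1_\A(qS,A)\cong\Ext^1_\B(S,A)\qquad\text{and}\qquad\Ext^1_\CC(S',C)\cong\Ext^1_\B(S,\mathbf Rr(C)).
\]
As $\mathbf Rr$ is fully faithful, the sets $\{qS\}$ and $\{S'\}$ have right orthogonals $\W_\A$ and $\W_\CC$.
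\end{proof}

We now return to the setting of \cite[Theorem~6.7]{DP}.

\begin{corollary}\label{cor:DP}
Let $\mathsf R(\A,\B,\CC)$ be a recollement of Grothendieck categories satisfying \textup{(S1)--(S3)}. The following are equivalent.
\begin{itemize}
\item[(i)] The recollement lifts.
\item[(ii)] \textup{(D2)} holds.
\item[(iii)] \textup{(D1)} holds, and $\W_\CC$ is the smallest thick class that contains $e\W_\B$ and is closed under products and coproducts.
\end{itemize}
\end{corollary}

\begin{proof}
By (S3) we have $\W_\A=\A\cap\W_\B$, and $\Ho(i)$ has both adjoints. So (i) means that \eqref{eq:seq} is exact. By Lemma~\ref{lem:strict}, (D2) says that all objects of $e^{-1}(\W_\CC)$ are left reducible. Thus (i)$\Leftrightarrow$(ii) by Proposition~\ref{prop:exact}.

Assume (D1). By (S1) and Fact~\ref{fact:ho}(iii), the functor $\B\to\Ho(\B)$ preserves all products and coproducts. So the essential image of $\Ho(i)$ is closed under both in $\B$. As $e$ preserves them, Lemma~\ref{lem:thick} shows that $\thick(e\W_\B)$ is closed under both as well. Hence (iii) is equivalent to condition (iii) of Proposition~\ref{prop:exact}.
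\end{proof}

\begin{remark}\label{rem:auto}
The condition on $\W_\CC$ in (iii) is automatic in all the applications of \cite[\S7]{DP}. Objects of finite projective dimension lie in the thick closure of the projectives $P\cong e(lP)$. For complexes, $e\W_\B$ contains the complexes $0\to C=C\to0$, so its thick closure contains all bounded acyclic complexes. Acyclic complexes that are bounded on one side are obtained from these by the telescope sequences of their canonical truncations. Every acyclic complex is an extension of two such complexes.
\end{remark}

\section{Applications and examples}
\label{sec:applications}

\subsection{Gorenstein algebras}

Condition (c) of Theorem~\ref{thm:twosided} can be tested on generators, by the following observation.

\begin{proposition}\label{prop:test}
In the situation of Theorem~\ref{thm:twosided}, suppose that $\Proj\A$ and $\Inj\A$ are contained in $\W$. Then the restriction of $t$ to $\Q$ induces a coproduct preserving triangulated endofunctor $\mathbf Lt$ of $\Ho(\B)$. The recollement is liftable if and only if $\mathbf Lt$ vanishes on $\A$.
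\end{proposition}

\begin{proof}
Let $0\to X\to Y\to Z\to0$ be exact with terms in $\Q$. For $J\in\Inj\A$ we have $\Ext^1_\B(Z,J)=0$, so $\Hom(qY,J)\to\Hom(qX,J)$ is onto. Hence $qX\to qY$ is monic. So $q$, and therefore $t$, keeps the sequence exact. If $P$ is projective, then $P$ and $qP$ are trivial, and so is $tP$. Thus $t$ induces a triangulated functor on the stable category of $\Q$, which is $\Ho(\B)$. It preserves coproducts because $t$ and $\gamma$ do. Now apply Theorem~\ref{thm:twosided}(c).
\end{proof}

Modules are left modules. An idempotent ideal $I$ of a ring $R$ gives a recollement with $\A=\Mod R/I$, $\B=\Mod R$ and $tX=IX$. For the induced recollement of complexes we have $\mathbf Lt=I\otimes^{\mathbf L}_R-$, and the proposition returns the classical condition $I\otimes^{\mathbf L}_RR/I=0$.

Here is its counterpart for stable categories. If $R$ is Iwanaga--Gorenstein, the modules of finite projective dimension are those of finite injective dimension. They are the trivial objects of a projective and an injective model structure \cite[\S8]{Hov}, and the cofibrant objects of the former are the Gorenstein projective modules.

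\begin{corollary}\label{cor:Gorenstein}
Let $R$ be an Artin algebra of self-injective dimension at most $d$ on both sides, with these model structures on $\Mod R$. Let $\varepsilon\in R$ be an idempotent, and put $I=R\varepsilon R$, $S=R/I$ and $G=\Omega^d_R(S/\operatorname{rad}S)$. Then the recollement $\mathsf R(\Mod S,\Mod R,\Mod\varepsilon R\varepsilon)$ is liftable if and only if the three modules
\[
{}_RI,\qquad I_R,\qquad {}_R(IG)
\]
have finite projective dimension.
\end{corollary}

\begin{proof}
We have $\Proj\A\subseteq\W$ if and only if ${}_RS$, equivalently ${}_RI$, has finite projective dimension. We have $\Inj\A\subseteq\W$ if and only if the dual of $S_R$ has finite injective dimension, that is, $I_R$ has finite projective dimension. Both inclusions are necessary by Theorem~\ref{thm:twosided}, so assume them. Every $S$-module has a finite filtration with semisimple factors. Hence $\mathbf Lt$ vanishes on $\A$ if and only if it vanishes on $S/\operatorname{rad}S$, which is isomorphic to $\Sigma^dG$ in $\Ho(\B)$. As $G$ is Gorenstein projective, $\mathbf Lt(G)=IG$.
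\end{proof}

Here $R$ need not be triangular, and neither $S$ nor $\varepsilon R\varepsilon$ is assumed to be Gorenstein.

\subsection{Compactly generated algebraic triangulated categories}

For a small dg category $\R$, let $\Ch(\R)$ be the Grothendieck category of right dg modules. It has enough projectives. Its acyclic objects are the trivial objects of the standard projective and injective model structures, with homotopy category $\Der(\R)$.

\begin{theorem}\label{thm:universal}
Let $\T'\to\T\to\T''$ be a recollement in which $\T$ is compactly generated and algebraic. Then it is equivalent to the lift of a recollement of categories of dg modules satisfying \textup{(S1)--(S3)}.
\end{theorem}

\begin{proof}
By Keller \cite[Theorem~4.3]{Kel} we have $\T\simeq\Der(\R)$ for a small dg category $\R$. After a cofibrant replacement, $\R$ is flat over $\mathbb Z$. By Nicol\'as and Saor\'in \cite[\S4]{NS} there is then a dg functor $\R\to\clS$, bijective on objects, such that restriction $\Der(\clS)\to\Der(\R)$ is fully faithful with essential image $\T'$.

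For each homogeneous morphism $s$ of $\clS$, freely adjoin to $\R$ two morphisms $u_s$ and $du_s$, and send $u_s$ to $s$. This adds contractible summands to the morphism complexes, so it does not change $\Der(\R)$. We may thus assume that $\clS=\R/\mathcal I$ for a dg ideal $\mathcal I$.

For each object $x$ of $\R$, choose an epimorphism $M_x\to\mathcal I(-,x)$ from a contractible dg module. Define a dg category $\widetilde\R$ whose objects are the representable modules $\hat x=\R(-,x)$ and the modules $M_x$, all regarded as distinct. Its morphism complexes are those of dg $\R$-modules, with one exception: from $M_x$ to $\hat y$ we allow only the maps with image in $\mathcal I(-,y)$. These morphisms are closed under composition because $\mathcal I$ is an ideal. Let $\mathcal N\subseteq\widetilde\R$ be the full dg subcategory on the objects $M_x$.

A morphism $\hat x\to\hat y$ that factors through $\mathcal N$ lies in $\mathcal I$. Conversely, each homogeneous element of $\mathcal I(x,y)$ factors through $M_y$, by the Yoneda lemma. So the dg $\widetilde\R$-modules that vanish on $\mathcal N$ are the dg $\clS$-modules. Restriction to $\mathcal N$ and its two Kan extensions therefore give a recollement
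\[
\mathsf R\bigl(\Ch(\clS),\Ch(\widetilde\R),\Ch(\mathcal N)\bigr).
\]
The objects $M_x$ are zero in $H^0(\widetilde\R)$, so restriction $\Der(\widetilde\R)\to\Der(\R)$ is an equivalence. Hence $i$ is a derived embedding for the standard model structures, and the image of $\Ho(i)$ corresponds to $\T'$. By Theorem~\ref{thm:twosided} the recollement is liftable, with model structures satisfying (S1)--(S3). A recollement of $\T$ is determined up to equivalence by the subcategory $\T'$, so the lift is the given recollement.
\end{proof}

Note that $\Der(\mathcal N)=0$. So the standard model structures on $\Ch(\mathcal N)$ cannot produce a nonzero $\T''$, and those of Theorem~\ref{thm:right} are essential here.

\subsection{Sharpness of the hypotheses}

Let $k$ be a field. The first example shows that the condition $\Inj\A\subseteq\W$ cannot be dropped from Theorem~\ref{thm:twosided}(c). It also shows that (S1), (S2) and (D2) do not imply (S3).

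\begin{example}
Let $R$ be the nine-dimensional algebra whose modules are triples of vector spaces $V=(V_1,V_2,V_3)$ with maps
\[
x\colon V_1\to V_1,\quad a\colon V_1\to V_2,\quad b\colon V_1\to V_3,\quad c\colon V_3\to V_2,\qquad x^2=0,\quad cb=ax .
\]
It is a triangular matrix algebra built from $k[x]/(x^2)$, the path algebra of $3\to2$, and the bimodule with basis $a,ax,b,bx$. This bimodule is free over $k[x]/(x^2)$, so $R$ is Iwanaga--Gorenstein \cite{XZ}. Modules with $V_1=0$ have finite projective dimension. If $V$ has finite projective dimension, then $V_1$ is free over $k[x]/(x^2)$.

Let $e(V)=V_3$, and declare all objects of $\CC=\Mod k$ trivial. The module $tV$ is generated by $V_3$, so it is trivial for every $V$. However, the injective envelope in $\A$ of the simple module at the vertex $2$ is $(k,k,0)$, and this module is not trivial. So the recollement is not liftable.
\end{example}

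For the other two examples we use a standard construction. Let $R$ be a ring and $\clS$ a set of complexes. Let $\Loc(\clS)\subseteq\Der(R)$ be the localizing subcategory that it generates, and write $\perp_0$ for $\Hom$-orthogonals in $\Der(R)$. By Bousfield localization and Lemma~\ref{lem:recognition}, the complexes in $\Loc(\clS)$ are the trivial objects of a cofibrantly generated injective model structure on the category $\Ch(R)$ of complexes. Its fibrant objects are the dg-injective complexes in $\Loc(\clS)^{\perp_0}$.

The next example shows that condition (iii) is needed in Theorems~\ref{thm:general} and~\ref{thm:onesided}.

\begin{example}
Let $\B$ be the category of morphisms $X=(X_1\to X_2)$ in $\Ch(\mathbb Z)$, and let $eX=X_1$. Then $\A\simeq\Ch(\mathbb Z)\simeq\CC$ and $pX=X_2$. We use the following injective model structures. An object $X\in\B$ is trivial if $\mathbb Q\otimes X_1$ and $X_2$ are acyclic; this localizing subcategory is generated by the objects $\mathbb Z/n\to0$ for $n\geqslant1$. An object $A\in\A$ is trivial if it is acyclic, and $C\in\CC$ is trivial if $\mathbb Q\otimes C$ is acyclic.

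If $eX$ is trivial, then so is $X/pX=(X_1\to0)$. By Propositions~\ref{prop:embedding} and~\ref{prop:exact}, the sequence $\Der(\mathbb Z)\to\Ho(\B)\to\Der(\mathbb Q)$ is exact. The functor $\delta\colon A\mapsto(A=A)$ is right adjoint to $p$, and both are exact and preserve trivial objects. So $\Ho(\delta)$ is a right adjoint and preserves products. The composite $\Ho(e)\Ho(\delta)=\mathbb Q\otimes-$ does not preserve products. Hence $\Ho(e)$ has no left adjoint, and by \eqref{eq:forced} the recollement is not liftable.
\end{example}

One may ask whether, for an arbitrary model structure on $\B$, a derived embedding with both adjoints always extends to a lift. The last example shows that it does not, even for a cofibrantly generated model structure on complexes of modules. This is why the model structure on $\CC$ is part of the data in Theorem~\ref{thm:general}. The idea is that two lines through the origin become disjoint in the blow-up of the plane. There one can localize along the first line and colocalize along the second.

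\begin{example}\label{ex:blowup}
Let $\Lambda=k[x,y]$ and $\mathfrak m=(x,y)$, and put
\[
R=\begin{pmatrix}\Lambda&\Lambda\\ \mathfrak m&\Lambda\end{pmatrix},\qquad \varepsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The idempotent $\varepsilon$ gives a recollement with $\A=\Ch(k)$, $\B=\Ch(R)$ and $\CC=\Ch(\Lambda)$.

\emph{The model structure on $\B$.} Let $P_1$ and $P_2$ be the columns of $R$. The modules
\[
L=P_1/yP_2=\begin{pmatrix}k[x]\\xk[x]\end{pmatrix}\qquad\text{and}\qquad L'=P_1/xP_2=\begin{pmatrix}k[y]\\yk[y]\end{pmatrix}
\]
are compact in $\Der(R)$. The complex $\RHom_R(L',L)$ is $k[x]\xrightarrow{x}xk[x]$, which is acyclic. Put $N=L/xL$ and
\[
\mathcal L_1=\Loc(N)\ \subseteq\ \mathcal L_2=\Loc(L,L'[y^{-1}]).
\]
Consider the two corresponding injective model structures $(\B,\mathcal L_j,\F_j)$. By Becker \cite[Proposition~1.4.2]{Bec} there is a model structure $(\mathcal L_2,\W,\F_1)$ on $\B$, where $\W$ consists of the kernels of epimorphisms from objects of $\F_2$ to objects of $\mathcal L_1$. Its cotorsion pairs are the pairs $(\mathcal L_j,\F_j)$, so it is cofibrantly generated. In terms of $\Der(R)$, we have $X\in\W$ if and only if there is a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\mathcal L_1$ and $X''\in\mathcal L_2^{\perp_0}$. We claim that
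\begin{equation}\label{eq:W}
\W=\{X\mid \RHom_R(L,X)[x^{-1}]=0\ \text{ and }\ \RHom_R(L'[y^{-1}],X)=0\}.
\end{equation}
The right hand side is triangulated and contains $\mathcal L_2^{\perp_0}$. It contains $\mathcal L_1$, because $\RHom_R(L,-)[x^{-1}]$ and $\RHom_R(L',-)$ preserve coproducts and kill $N$, and because $L'[y^{-1}]\in\Loc(L')$. Conversely, let $X$ belong to the right hand side. Choose a triangle with $X'\in\mathcal L_1$ and $X''\in\mathcal L_1^{\perp_0}$. Then $X''$ also belongs to the right hand side, and $x$ acts invertibly on $\RHom_R(L,X'')$. So this complex vanishes, and $X''\in\mathcal L_2^{\perp_0}$. This proves \eqref{eq:W}.

Since $x$ and $y$ act as zero on $\A$, we have $\A\subseteq\W$. Declare all objects of $\A$ trivial. Then $\Ho(\A)=0$, so $i$ is a derived embedding and $\Ho(i)$ has both adjoints.

\emph{The recollement is not liftable.} Suppose that it is. Then $\Ch(\Lambda)$ has a model structure with $e^{-1}(\W_\CC)=\W$. In particular $\W_\CC$ is closed under shifts. By \eqref{eq:W}, the module $N$ lies in $\W$, whereas $L'[y^{-1}]/L'$ and $L\otimes_{k[x]}k[[x]]$ do not. Applying $e$, we get
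\begin{equation}\label{eq:three}
k\in\W_\CC,\qquad E:=k[y^{\pm1}]/k[y]\notin\W_\CC,\qquad k[[x]]\notin\W_\CC .
\end{equation}

As $\Lambda$ has global dimension two, the second and higher syzygies in $\Ch(\Lambda)$ of any complex are complexes of projectives, and hence dg-projective. This has two consequences. First, acyclic complexes have finite projective dimension and so are trivial. Thus $\CC\to\Ho(\CC)$ factors through $\Der(\Lambda)$. Second, the $j$-th syzygy of $X$ is quasi-isomorphic to $X[-j]$, so dimension shifting gives
\begin{equation}\label{eq:highext}
\Ext^n_{\CC}(X,Y)\cong\Hom_{\Der(\Lambda)}(X,Y[n])\qquad\text{for }n\geqslant3 .
\end{equation}

Since $k$ is trivial, there is an exact sequence $0\to V\to U\to k\to0$ with $U$ trivially cofibrant and $V$ trivially fibrant. At least one of $k\otimes^{\mathbf L}_\Lambda U$ and $k\otimes^{\mathbf L}_\Lambda V$ is nonzero.

Suppose that $k\otimes^{\mathbf L}_\Lambda U\neq0$. This object of $\Der(\Lambda)$ has a shift of $k$ as a summand. By the Koszul resolution, it is a finite extension of shifts of $U$. The model structure is hereditary, so \eqref{eq:highext} yields an integer $n_0$ such that
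\[
\Hom_{\Der(\Lambda)}(k,Y[n])=0\qquad\text{for all fibrant $Y$ and all }n\geqslant n_0 .
\]
The module $E$ is the union of a sequence of finite extensions of $k$. The telescope sequence then gives $\Hom_{\Der(\Lambda)}(E,Y[n])=0$ for all fibrant $Y$ and all $n>n_0$. For such an $n$, a fibrant replacement $E[-n]\to Y$ is zero in $\Der(\Lambda)$, and hence in $\Ho(\CC)$. It is also invertible there. So $E$ is trivial, contrary to \eqref{eq:three}.

Suppose instead that $k\otimes^{\mathbf L}_\Lambda V\neq0$. In the same way we find $n_0$ such that $\Hom_{\Der(\Lambda)}(X,k[n])=0$ for all cofibrant $X$ and all $n\geqslant n_0$. The exact sequence
\[
0\to k[[x]]\to\prod_jk[x]/(x^j)\to\prod_jk[x]/(x^j)\to0
\]
gives $\Hom_{\Der(\Lambda)}(X,k[[x]][n])=0$ for $n>n_0$. Taking for $X$ a cofibrant replacement of $k[[x]][n]$, we see that $k[[x]]$ is trivial. This again contradicts \eqref{eq:three}.
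\end{example}

\end{document}
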